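\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\io}{\int_\Omega}

\begin{document}
\title[Non-homogeneous fluids with Navier friction]{A short proof of existence and of the inviscid limit for non-homogeneous fluids with Navier friction boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Ferreira, Planas and Villamizar-Roa on the non-homogeneous Navier-Stokes system with Navier friction boundary conditions. The first is the existence of weak solutions when the density may vanish and may be unbounded. The second is their convergence, away from vacuum, to the strong solution of the Euler equations as the viscosity tends to zero. The approximate solutions are obtained from a flow map and linear ordinary differential equations, without a fixed point argument or any smoothing of the data. The passage to the limit uses only weak convergence of the density.
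\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with outer normal $n$, and set $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. We consider an incompressible fluid with density $\rho$, velocity $u$, pressure $\pi$ and viscosity $\nu>0$, subject to a force $f$:
\begin{equation}\label{ns}
\left\{\begin{aligned}
\partial_t(\rho u)+\Div(\rho u\otimes u)-\nu\Delta u+\nabla\pi&=\rho f&&\text{in }Q,\\
\partial_t\rho+\Div(\rho u)=0,\qquad \Div u&=0&&\text{in }Q.
\end{aligned}\right.
\end{equation}
Writing $D(u)$ for the symmetric part of $\nabla u$ and $\alpha\ge0$ for the friction coefficient, we impose
\begin{equation}\label{bc}
\left\{\begin{aligned}
u\cdot n=0,\qquad [D(u)n+\alpha u]_{\rm tan}&=0&&\text{on }\Sigma,\\
\rho(0)=\rho_0,\qquad(\rho u)(0)&=v_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}

Ferreira, Planas and Villamizar-Roa proved that this problem has a weak solution of finite energy when $0\le\rho_0\in L^p(\Omega)$, $6\le p\le\infty$ \cite[Theorem 2.3]{FPV}. They also estimated its distance to a strong solution of the Euler equations and deduced the inviscid limit \cite[Theorem 3.2]{FPV}. Our purpose is to prove both theorems by simpler means.

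For the no-slip condition and bounded densities, existence goes back to Antontsev and Kazhikhov (see \cite{AKM}). Vacuum is treated by Simon \cite{Simon} and Lions \cite{Lions1}; see also \cite[Chapter VI]{BF}. These proofs solve a nonlinear approximate problem by a fixed point theorem. They then obtain compactness from estimates on time translations, from strong convergence of the density through the DiPerna-Lions theory \cite{DL}, or from both. The finite difference proof of Soga \cite{Soga} has linear steps, but it requires a positive lower bound on the density. The construction in \cite{FPV} adds diffusion to the continuity equation, and uses Schauder's theorem, parabolic maximal regularity, products in negative Sobolev spaces and two successive limits.

The existence proof below uses none of these tools. It rests on two observations. First, if the transporting velocity in the semi-Galerkin scheme of \cite{AKM,Simon} is delayed in time, the equations decouple and the energy balance remains exact, even for rough data. Second, the only strong convergence needed follows from the identity
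\[
\int_Q\rho_m|u_m-u|^2=\int_Q\rho_mu_m\cdot(u_m-u)-\int_Q\rho_m(u_m-u)\cdot u,
\]
where $u$ is the weak limit of $u_m$. One elementary lemma shows that both terms on the right tend to zero. Since the weight on the left is $\rho_m$ itself, neither vacuum nor oscillation of the density needs separate treatment.

These devices have precedents. The delay is Tonelli's method for ordinary differential equations. It was used for homogeneous fluids by Caffarelli, Kohn and Nirenberg \cite{CKN}, and it is a continuous-time analogue of semi-implicit schemes such as that of \cite{Soga}. The lemma is a version of Lions' lemma on products of weakly convergent sequences (\cite[Lemma 5.1]{Lions2}; see also \cite{Moussa}), and we prove it by the finite-mode argument of Friedrichs and Hopf \cite{Hopf}. Pairing the momentum with the velocity is an idea from \cite[Chapter 2]{Lions1}, where it is combined with strong convergence of the density. Our contribution is to combine them so that the other machinery can be dropped.

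For the inviscid limit we use an energy comparison, as do \cite{FPV} and, for constant density, \cite{IP}. Here the method is not new and the gain is a shorter computation. We arrange it as a relative energy inequality, in the manner of \cite{FJN,Sueur} for compressible fluids, with essentially the functional used in \cite{FPV} and by Schr\"oder and Wiedemann \cite{SW}. Each viscous equation is tested once, and a single gradient accounts for all the coupling between density and velocity. Convergence in $L^\infty$ for strong solutions is a different question, for which we refer to \cite{Xu}. One point in the statement of \cite{FPV} needs care: its estimate tacitly requires the forces to be bounded uniformly in $\nu$. We prove an estimate that holds for all forces and implies theirs in that case (see Remark \ref{square}).

Section \ref{weak} contains the existence result, Theorem \ref{existence}. Section \ref{inviscid} contains the inviscid limit, Theorem \ref{limit}.

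Our notation is as follows. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, and
\[
V=\{v\in H^1(\Omega)^3:\ \Div v=0\text{ in }\Omega,\ v\cdot n=0\text{ on }\partial\Omega\}
\]
carries the inner product of $H^1$. The viscous and friction terms are collected in the symmetric nonnegative form
\[
a(u,v)=2\nu\io D(u):D(v)+2\nu\alpha\int_{\partial\Omega}u\cdot v .
\]
By the trace theorem, $|a(u,v)|\le C(\Omega,\alpha)\,\nu\|u\|_{H^1}\|v\|_{H^1}$. We use freely the Sobolev and Rellich embeddings, regularity for the Neumann Laplacian, and Korn's inequality $\|z\|_{H^1}\le C(\|D(z)\|_2+\|z\|_2)$.

\section{Weak solutions of the viscous system}\label{weak}

Fix $6\le p\le\infty$ and the conjugate exponents $q=\frac{2p}{p-1}$ and $q'=\frac{2p}{p+1}$, both equal to $2$ if $p=\infty$. The hypotheses on the data are those of \cite{FPV}:
\begin{equation}\label{data}
0\le\rho_0\in L^p,\qquad v_0\in L^{q'},\qquad \frac{|v_0|^2}{\rho_0}\in L^1,\qquad f\in L^1(0,T;L^q).
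\end{equation}
It is understood that $v_0$ and $v_0/\sqrt{\rho_0}$ vanish where $\rho_0$ does. We shall use four instances of H\"older's inequality:
\begin{equation}\label{holder}
\begin{aligned}
\|\sqrt\rho\,g\|_2&\le\|\rho\|_p^{1/2}\|g\|_q,&\qquad
\|\rho g\|_{q'}&\le\|\rho\|_p^{1/2}\|\sqrt\rho\,g\|_2,\\
\|\rho g\|_2&\le\|\rho\|_3\|g\|_6,&
\|\rho|g|^2\|_2&\le\|\rho\|_6\|g\|_6^2 .
\end{aligned}
\end{equation}

\begin{definition}\label{def}
A pair $(\rho,u)$ is a weak solution of \eqref{ns}-\eqref{bc} if
\[
\rho\ge0,\qquad\sup_{0\le t\le T}\|\rho(t)\|_p<\infty,\qquad u\in L^2(0,T;V),\qquad\sqrt\rho\,u\in L^\infty(0,T;L^2),
\]
and the following hold for some set $S\subset(0,T)$ of full measure on which $u(t)\in V$.
\begin{enumerate}
\item[i)] For all $t\in[0,T]$ and $\psi\in W^{1,1}(0,T;H^1)$,
\begin{equation}\label{C}
\io(\rho\psi)(t)=\io\rho_0\psi(0)+\int_0^t\!\!\io\rho\,(\partial_t\psi+u\cdot\nabla\psi).
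\end{equation}
\item[ii)] For all $t\in S$ and $\varphi\in W^{1,1}(0,T;V)$,
\begin{multline}\label{M}
\io(\rho u\cdot\varphi)(t)+\int_0^ta(u,\varphi)\\
=\io v_0\cdot\varphi(0)+\int_0^t\!\!\io\rho\,\big[u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+f\cdot\varphi\big].
\end{multline}
\item[iii)] For all $t\in S$,
\begin{equation}\label{E}
\frac12\io(\rho|u|^2)(t)+\int_0^ta(u,u)\le\frac12\io\frac{|v_0|^2}{\rho_0}+\int_0^t\!\!\io\rho f\cdot u .
\end{equation}
\end{enumerate}
\end{definition}

By \eqref{holder}, such a pair satisfies
\[
\rho u\in L^\infty(0,T;L^{q'})\cap L^2(Q),\qquad \rho u\otimes u\in L^1(0,T;L^2),\qquad \rho f\in L^1(0,T;L^{q'}).
\]
Hence each term in \eqref{C} and \eqref{M} is continuous in the $W^{1,1}$ norm of the test function.

The remaining requirements of \cite[Definition 2.1]{FPV} follow as well. Identity \eqref{C} gives the continuity equation in $\mathcal D'(Q)$ and $\rho(0)=\rho_0$. It also shows that $\rho$ is weakly-$*$ continuous in $L^p$. Since $W_0^{1,p'}$ is compactly embedded in $L^{p'}$, we get $\rho\in C([0,T];W^{-1,p})$. Finally, if $\varphi(T)=0$, the first term of \eqref{M} tends to zero as $t\to T$ in $S$, and what is left is the momentum equation of \cite{FPV}.

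\begin{theorem}\label{existence}
Under \eqref{data}, problem \eqref{ns}-\eqref{bc} has a weak solution. Moreover, this solution satisfies, for all $t\in[0,T]$,
\begin{equation}\label{R}
\|\rho(t)\|_2\le\|\rho_0\|_2,\qquad
\operatorname{ess\,inf}\rho_0\le\rho(t)\le\operatorname{ess\,sup}\rho_0 .
\end{equation}
\end{theorem}

We need two lemmas. The first controls the velocity in spite of vacuum. It is a known form of Korn's inequality (compare \cite[Theorem 10.17]{FN}, which is used in \cite{FPV}), and we include its proof.

\begin{lemma}\label{korn}
Given $K,\mu>0$, there is $C$ such that
\[
\|z\|_{H^1}^2\le C\Big(\|D(z)\|_2^2+\io r|z|^2\Big)
\]
for all $z\in H^1(\Omega)^3$ and all $r\ge0$ with $\|r\|_2\le K$ and $\io r\ge\mu$.
\end{lemma}

\begin{proof}
Otherwise there are such $z_k,r_k$ with $\|z_k\|_{H^1}=1$, $\|D(z_k)\|_2\to0$ and $\io r_k|z_k|^2\to0$. Along a subsequence, $z_k\to z$ in $L^4$ and $r_k\wto r$ in $L^2$. Thus $r\ge0$, $\io r\ge\mu$ and $\io r|z|^2=0$. Korn's inequality gives $z\not\equiv0$, and $z$ is affine because $D(z)=0$. So $|z|>0$ almost everywhere, a contradiction.
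\end{proof}

Let $W$ stand for either $H^1(\Omega)$ or $V$. The elements of $W$ of class $C^\infty(\overline\Omega)$ are dense. For $V$ this holds because the Leray projection $z\mapsto z-\nabla h$, where $\Delta h=\Div z$ and $\partial_nh=z\cdot n$, maps $H^1(\Omega)^3$ continuously onto $V$ and preserves smoothness. We may therefore fix an orthonormal basis $(e_j)$ of $W$ contained in $C^\infty(\overline\Omega)$. Let $P_k$ be the orthogonal projection of $W$ onto the span of $e_1,\dots,e_k$. When $W=V$, this span is called $V_k$.

\begin{lemma}\label{product}
Let $(g_m)$ be bounded in $L^2(Q)$. Suppose that, for each $j$, the functions $\gamma_{mj}(t)=\io g_m(t)\cdot e_j$, $m\ge j$, have derivatives bounded in $L^1(0,T)$. Then
\[
z_m\wto0\ \text{ in }L^2(0,T;W)\qquad\Longrightarrow\qquad\int_Qg_m\cdot z_m\to0 .
\]
\end{lemma}

\begin{proof}
We have $\|z-P_kz\|_2\le\varepsilon_k\|z\|_{H^1}$ on $W$, with $\varepsilon_k\to0$. Indeed, unit vectors $y_k\in W$ orthogonal to $e_1,\dots,e_k$ tend to zero weakly in $W$, hence strongly in $L^2$. It follows that
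\[
\Big|\int_Qg_m\cdot z_m\Big|\le\sum_{j=1}^k\Big|\int_0^T\gamma_{mj}\,(z_m,e_j)_{H^1}\,dt\Big|+C\varepsilon_k .
\]
For fixed $j$, the sequence $(\gamma_{mj})_{m\ge j}$ is bounded in $W^{1,1}(0,T)$, so it is relatively compact in $L^2(0,T)$. On the other hand, $(z_m,e_j)_{H^1}\wto0$ in $L^2(0,T)$. Hence the sum tends to zero as $m\to\infty$. Now let $k\to\infty$.
\end{proof}

We turn to the approximate problem. For $m\ge1$ put $r_m=\rho_0+\frac1m$. We look for $u_m\in W^{1,1}(0,T;V_m)$, and we let the density be carried by the delayed velocity
\[
b_m(t)=0\quad\text{for }t\le\tfrac1m,\qquad b_m(t)=u_m(t-\tfrac1m)\quad\text{for }t>\tfrac1m .
\]
That is, $\rho_m$ is defined by
\begin{equation}\label{flow}
\partial_tX_m=b_m(t,X_m),\qquad X_m(0,y)=y,\qquad\rho_m(t,X_m(t,y))=r_m(y).
\end{equation}
We require that, for all $v\in V_m$,
\begin{equation}\label{galerkin}
\left\{\begin{aligned}
&\io\rho_m(\partial_tu_m+b_m\cdot\nabla u_m-f)\cdot v+a(u_m,v)=0\quad\text{a.e. in }(0,T),\\
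&\io r_mu_m(0)\cdot v=\io v_0\cdot v .
\end{aligned}\right.
\end{equation}

\begin{proposition}\label{approx}
Assume \eqref{data} and $\rho_0\not\equiv0$. Then \eqref{flow}-\eqref{galerkin} has a solution on $[0,T]$, and
\begin{equation}\label{bounds}
\sup_t\|\rho_m(t)\|_p+\sup_t\|\sqrt{\rho_m}\,u_m(t)\|_2+\|u_m\|_{L^2(0,T;V)}+\|b_m\|_{L^2(0,T;V)}\le C
\end{equation}
with $C$ independent of $m$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Construction.}
Suppose that $b_m$ is known on $[0,\tau]$ and is piecewise continuous with values in $V_m$. This is true at the outset for $\tau=\min(\frac1m,T)$. The field $b_m$ is smooth in $x$, tangent to $\partial\Omega$ and divergence free. So the maps $X_m(t,\cdot)$ are volume-preserving diffeomorphisms of $\overline\Omega$. Thus $\rho_m(t)$ is a rearrangement of $r_m$, and
\begin{equation}\label{change}
\io\rho_m(t,x)\psi(t,x)\,dx=\io r_m(y)\psi(t,X_m(t,y))\,dy .
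\end{equation}
In coordinates, \eqref{galerkin} is now a linear system $A(t)c'+B(t)c=F(t)$ with prescribed $A(0)c(0)$. The matrix $A_{ij}=\io\rho_me_i\cdot e_j$ is continuous by \eqref{change} and positive definite because $\rho_m\ge\frac1m$. The matrix $B$ is bounded and $F$ is integrable. Hence there is a unique absolutely continuous solution on $[0,\tau]$, and it determines $b_m$ up to time $\tau+\frac1m$. By uniqueness, each repetition of this procedure extends the previous solution. Finitely many repetitions reach $T$.

\smallskip
\textbf{Step 2: Balance laws.}
Call $\psi$ \emph{elementary} if it is a finite sum of products $\theta(t)\eta(x)$ with $\theta\in W^{1,1}(0,T)$ and $\eta\in C^\infty(\overline\Omega)$. For such $\psi$, the chain rule on the right side of \eqref{change} gives
\begin{equation}\label{Cm}
\io(\rho_m\psi)(t)=\io r_m\psi(0)+\int_0^t\!\!\io\rho_m(\partial_t\psi+b_m\cdot\nabla\psi).
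\end{equation}
No derivative falls on $r_m$, so $\rho_0$ need not be smoothed. For $\varphi\in W^{1,1}(0,T;V_m)$, the functions $u_m\cdot\varphi$ and $\frac12|u_m|^2$ are elementary. Inserting them in \eqref{Cm} and using \eqref{galerkin}, we obtain
\begin{multline}\label{Mm}
\io(\rho_mu_m\cdot\varphi)(t)+\int_0^ta(u_m,\varphi)\\
=\io v_0\cdot\varphi(0)+\int_0^t\!\!\io\rho_m\big[u_m\cdot(\partial_t\varphi+b_m\cdot\nabla\varphi)+f\cdot\varphi\big]
\end{multline}
and
\begin{equation}\label{Em}
\frac12\io(\rho_m|u_m|^2)(t)+\int_0^ta(u_m,u_m)\le\frac12\io\frac{|v_0|^2}{\rho_0}+\int_0^t\!\!\io\rho_mf\cdot u_m .
\end{equation}
In \eqref{Em} the initial energy was estimated by means of
\[
\|\sqrt{r_m}\,u_m(0)\|_2^2=\io v_0\cdot u_m(0)\le\|v_0/\sqrt{\rho_0}\|_2\,\|\sqrt{r_m}\,u_m(0)\|_2 .
\]

\smallskip
\textbf{Step 3: Estimates.}
We have $\|\rho_m(t)\|_p=\|r_m\|_p\le C$ and $\io\rho_m(t)\ge\io\rho_0>0$. Let $Y=\sup_t\|\sqrt{\rho_m}\,u_m(t)\|_2$, which is finite. By \eqref{holder}, the right side of \eqref{Em} is at most $C(1+Y)$. Hence $Y^2\le C(1+Y)$, so that $Y$ and $\int_0^Ta(u_m,u_m)$ are bounded independently of $m$. Lemma \ref{korn} with $r=\rho_m(t)$ then bounds $u_m$ in $L^2(0,T;V)$. The same bound holds for its translate $b_m$.
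\end{proof}

\subsection*{Proof of Theorem \ref{existence}}
If $\rho_0\equiv0$, then $v_0\equiv0$ and $(0,0)$ is a solution. Otherwise, take a subsequence of the solutions in Proposition \ref{approx} such that
\[
\rho_m\wto\rho\ \text{ in }L^2(Q),\qquad u_m\wto u\ \text{ in }L^2(0,T;V).
\]
Then $b_m\wto u$ in $L^2(0,T;V)$ as well: the delay can be moved onto the test function, and translations are continuous in $L^2$. By \eqref{holder} and \eqref{bounds}, the sequences $\rho_mu_m$, $\rho_mb_m$, $\rho_mu$ and $\sqrt{\rho_m}\,b_m$ are bounded in $L^2(Q)$.

\smallskip
\textbf{Step 1: The density.}
By \eqref{Cm}, $\frac d{dt}\io\rho_me_j=\io\rho_mb_m\cdot\nabla e_j$. So Lemma \ref{product} applies with $W=H^1(\Omega)$ and $g_m=\rho_m$. Choose $z_m=(u_m-u)\cdot\phi$ or $z_m=(b_m-u)\cdot\phi$, with $\phi\in C_c^\infty(Q)^3$. This shows that $\rho_m(u_m-u)$ and $\rho_m(b_m-u)$ tend to zero in $\mathcal D'(Q)$. Also $\rho_mu\to\rho u$ in $\mathcal D'(Q)$, since $u\in L^2(Q)$. In view of the $L^2$ bounds,
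\begin{equation}\label{flux}
\rho_m(u_m-u)\wto0,\qquad\rho_mb_m\wto\rho u\qquad\text{in }L^2(Q).
\end{equation}

For smooth $\psi$ independent of time, the right side of \eqref{Cm} now converges for every $t$. The bounded sequence $\rho_m(t)$ therefore has a weak-$*$ limit in $L^p$. By dominated convergence this limit equals $\rho(t)$ for almost every $t$, and we take it as the representative of $\rho$:
\begin{equation}\label{rhot}
\rho_m(t)\wto\rho(t)\quad\text{weakly-$*$ in }L^p,\text{ for every }t\in[0,T].
\end{equation}
As $\rho_m(t)$ is a rearrangement of $\rho_0+\frac1m$, we obtain \eqref{R} and $\|\rho(t)\|_p\le\|\rho_0\|_p$. From \eqref{Cm}, \eqref{flux} and \eqref{rhot} we obtain \eqref{C} for elementary $\psi$.

\smallskip
\textbf{Step 2: The kinetic energy.}
Taking $\varphi=e_j\in V_m$ in \eqref{Mm} gives
\[
\Big|\frac d{dt}\io\rho_mu_m\cdot e_j\Big|\le C_j\big(\|u_m\|_{H^1}+\|\rho_mu_m\|_2\|b_m\|_2+\|f\|_q\big),
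\]
which is bounded in $L^1(0,T)$. So Lemma \ref{product} applies again, with $W=V$, $g_m=\rho_mu_m$ and $z_m=u_m-u$. Together with \eqref{flux}, it yields
\begin{equation}\label{key}
\int_Q\rho_m|u_m-u|^2=\int_Q\rho_mu_m\cdot(u_m-u)-\int_Q\rho_m(u_m-u)\cdot u\longrightarrow0 .
\end{equation}

After a further extraction, there is a set $S$ of full measure on which $u(t)\in V$ and $\|\sqrt{\rho_m}(u_m-u)(t)\|_2\to0$. For $t\in S$ we have
\begin{equation}\label{ut}
(\rho_mu_m)(t)\wto(\rho u)(t)\ \text{ in }L^{q'},\qquad
\|\sqrt{\rho_m}\,u_m(t)\|_2\to\|\sqrt\rho\,u(t)\|_2 .
\end{equation}
Indeed, both statements hold with $u$ in place of $u_m$, by \eqref{rhot} and $u(t)\in L^6$. By \eqref{holder}, this replacement causes an error of at most $C\|\sqrt{\rho_m}(u_m-u)(t)\|_2$. In particular, $\sqrt\rho\,u\in L^\infty(0,T;L^2)$.

\smallskip
\textbf{Step 3: Passing to the limit.}
Fix $t\in S$, $k\ge1$ and $\varphi\in W^{1,1}(0,T;V_k)$, and let $m\to\infty$ in \eqref{Mm} and \eqref{Em}. The convective term equals
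\[
\int_0^t\!\!\io\sqrt{\rho_m}(u_m-u)\cdot(\sqrt{\rho_m}\,b_m\cdot\nabla\varphi)
+\int_0^t\!\!\io u\cdot(\rho_mb_m\cdot\nabla\varphi).
\]
Since $\nabla\varphi$ is bounded, the first integral tends to zero by \eqref{key}. The second tends to $\int_0^t\!\io\rho u\cdot(u\cdot\nabla\varphi)$ by \eqref{flux}.

The terms evaluated at time $t$ converge by \eqref{ut}. The space integrals of $\rho_mu_m\cdot\partial_t\varphi$, $\rho_mf\cdot\varphi$ and $\rho_mf\cdot u_m$ converge at almost every time, by \eqref{rhot} and \eqref{ut}. They are dominated by $C(\|\partial_t\varphi\|_q+\|f\|_q)\in L^1(0,T)$, so their time integrals converge too. Lastly, weak convergence in $L^2(0,T;V)$ gives
\[
\int_0^ta(u_m,\varphi)\to\int_0^ta(u,\varphi),\qquad\int_0^ta(u,u)\le\liminf_m\int_0^ta(u_m,u_m).
\]
This proves \eqref{E}, and it proves \eqref{M} for the chosen $\varphi$.

For general test functions, $P_k\psi\to\psi$ in $W^{1,1}(0,T;H^1)$ and $P_k\varphi\to\varphi$ in $W^{1,1}(0,T;V)$. We have proved \eqref{C} and \eqref{M} for $P_k\psi$ and $P_k\varphi$, and both identities are continuous in these norms. They therefore hold for $\psi$ and $\varphi$. \qed

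\section{The inviscid limit}\label{inviscid}

From now on $(\rho,u,\pi)$ denotes a solution of the non-homogeneous Euler equations
\begin{equation}\label{euler}
\left\{\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)+\nabla\pi&=\rho f&&\text{in }Q,\\
\partial_t\rho+u\cdot\nabla\rho=0,\qquad\Div u&=0&&\text{in }Q,\\
u\cdot n&=0&&\text{on }\Sigma,\\
\rho(0)=\rho_0,\qquad u(0)&=u_0&&\text{in }\Omega .
\end{aligned}\right.
\end{equation}
As in \cite{FPV}, the following result serves only to supply the limit flow.

\begin{theorem}[Valli and Zaj\k{a}czkowski \cite{VZ}]\label{vz}
Let $3<s<\infty$, $\rho_0\in W^{2,s}$ with $0<\rho_*\le\rho_0\le\rho^*$, $u_0\in W^{2,s}\cap V$ and $f\in L^1(0,T;W^{2,s})$. For some $T_*\in(0,T]$, problem \eqref{euler} has a solution on $[0,T_*]$ with $\rho_*\le\rho\le\rho^*$ and
\[
\rho,u\in C([0,T_*];W^{2,s})\cap W^{1,1}(0,T_*;W^{1,s}),\qquad\pi\in L^1(0,T_*;W^{3,s}).
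\]
\end{theorem}

\begin{remark}\label{reg}
The space $W^{1,s}$ is an algebra embedded in $L^\infty\cap H^1$. Hence $\varphi=u$ and $\psi=\frac12|u|^2-\rho$, continued as constants in time beyond $T_*$, are admissible test functions in Definition \ref{def}. Moreover, $\nabla u$ and
\[
G=\frac{\nabla\pi}{\rho}-\nabla\rho
\]
belong to $L^1(0,T_*;L^\infty)$.
\end{remark}

For each $\nu>0$, let $(\rho_0^\nu,v_0^\nu,f^\nu)$ satisfy \eqref{data} and $\rho_*\le\rho_0^\nu\le\rho^*$. Let $(\rho^\nu,u^\nu)$ be any weak solution with these data that obeys \eqref{R}, for instance the one given by Theorem \ref{existence}. Then $\rho_*\le\rho^\nu\le\rho^*$, and by \eqref{E} the velocity $u^\nu(t)$ is bounded in $L^2$ for $t\in S$. At a time $t\notin S$, we understand by $u^\nu(t)$ any weak $L^2$ limit of $u^\nu(t_k)$ with $t_k\in S$ and $t_k\uparrow t$. This convention covers any weakly continuous representative of $u^\nu$.

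\begin{theorem}\label{limit}
Let $(\rho,u)$ be as in Theorem \ref{vz} and $(\rho^\nu,u^\nu)$ as above. Set
\[
I_\nu=\Big\|\sqrt{\rho_0^\nu}\,u_0-\frac{v_0^\nu}{\sqrt{\rho_0^\nu}}\Big\|_2^2+\|\rho_0-\rho_0^\nu\|_2^2,
\qquad F_\nu=\int_0^{T_*}\|f-f^\nu\|_q .
\]
There is a constant $C$, independent of $\nu$ and of the viscous data, such that for all $t\in(0,T_*]$,
\begin{equation}\label{rate}
\|u(t)-u^\nu(t)\|_2^2+\|\rho(t)-\rho^\nu(t)\|_2^2\le C\Big(I_\nu+\nu\int_0^{T_*}\|u\|_{H^1}^2+F_\nu^2\Big).
\end{equation}
Consequently, if $I_\nu\to0$ and $F_\nu\to0$ as $\nu\to0$, then $(\rho^\nu,u^\nu)\to(\rho,u)$ in $L^2(\Omega)$, uniformly on $(0,T_*]$.
\end{theorem}

\begin{remark}\label{square}
The estimate in \cite[Theorem 3.2]{FPV} has $F_\nu$ in place of $F_\nu^2$. It follows from \eqref{rate} whenever $\sup_\nu F_\nu<\infty$, and \eqref{rate} is sharper when $F_\nu\to0$.

For unbounded $F_\nu$ the version with the first power is false. Let $\Omega$ be the unit ball, $\alpha=0$, $\rho_0=\rho_0^\nu=1$ and $u_0=v_0^\nu=f=0$, so that $u=0$, $\rho^\nu=1$ and $I_\nu=0$. Take $f^\nu=R/\nu$, where $R(x)=(-x_2,x_1,0)$. Then $R\in V$ and $\nabla R$ is antisymmetric, so \eqref{M} with $\varphi=R$ reads $\io u^\nu(t)\cdot R=t\|R\|_2^2/\nu$. Hence $\|u^\nu(t)\|_2^2\ge t^2\|R\|_2^2/\nu^2$, whereas $F_\nu=T_*\|R\|_q/\nu$.
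\end{remark}

\begin{proof}[Proof of Theorem \ref{limit}]
Put $w=u^\nu-u$ and $\sigma=\rho^\nu-\rho$. For $t\in S\cap(0,T_*]$, consider
\begin{align*}
\mathcal E(t)&=\frac12\io\big(\rho^\nu|w|^2+\sigma^2\big)\\
&=\frac12\io\rho^\nu|u^\nu|^2-\io\rho^\nu u^\nu\cdot u+\io\rho^\nu\Big(\frac{|u|^2}2-\rho\Big)+\frac12\io\big((\rho^\nu)^2+\rho^2\big).
\end{align*}
Apply \eqref{E} to the first term, \eqref{M} with $\varphi=u$ to the second, and \eqref{C} with $\psi=\frac12|u|^2-\rho$ to the third. The fourth term is at most its initial value, by \eqref{R} and because $\frac d{dt}\io\rho^2=-\io u\cdot\nabla(\rho^2)=0$. Writing $\dot h=\partial_th+u^\nu\cdot\nabla h$ and adding, we get
\begin{equation}\label{rel}
\mathcal E(t)\le\frac12I_\nu-\int_0^ta(u^\nu,w)+\int_0^t\!\!\io\rho^\nu\big[(f^\nu-\dot u)\cdot w-\dot\rho\,\big].
\end{equation}

The Euler equations say that $\dot u=f-\nabla\pi/\rho+w\cdot\nabla u$ and $\dot\rho=w\cdot\nabla\rho$. So the bracket in \eqref{rel} equals
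\[
(f^\nu-f-w\cdot\nabla u+G)\cdot w .
\]
Now $\rho G=\nabla(\pi-\frac12\rho^2)$ is a gradient and $w\in V$. Therefore
\[
\io\rho^\nu G\cdot w=\io\sigma\,G\cdot w\le\rho_*^{-1/2}\|G\|_\infty\,\mathcal E .
\]
The other two contributions of the bracket are at most $C\|f^\nu-f\|_q\sqrt{\mathcal E}$ and $2\|\nabla u\|_\infty\mathcal E$; for the former we used $\rho^\nu\le\rho^*$ and $q\ge2$. In the viscous term we complete the square, as in \cite{IP}:
\[
-a(u^\nu,w)=\tfrac14a(u,u)-a\big(u^\nu-\tfrac u2,u^\nu-\tfrac u2\big)\le C\nu\|u\|_{H^1}^2 .
\]

Let $J=I_\nu+\nu\int_0^{T_*}\|u\|_{H^1}^2$, and let $N<\infty$ be the supremum of $\mathcal E$ over $S\cap(0,T_*]$. We have shown that
\[
\mathcal E(t)\le C\big(J+F_\nu\sqrt N\big)+\int_0^t\big(2\|\nabla u\|_\infty+\rho_*^{-1/2}\|G\|_\infty\big)\mathcal E .
\]
The coefficient of $\mathcal E$ is independent of $\nu$, and it is integrable by Remark \ref{reg}. Gronwall's lemma gives $N\le C(J+F_\nu\sqrt N)$, and Young's inequality gives $N\le C(J+F_\nu^2)$. Since $\rho^\nu\ge\rho_*$, this is \eqref{rate} for $t\in S$. It extends to the remaining times by weak lower semicontinuity of the $L^2$ norm, because $\rho^\nu$ is weakly continuous and $(\rho,u)$ is continuous in $L^2$.
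\end{proof}

\begin{remark}
Theorem \ref{limit} does not depend on how the viscous solutions are constructed. Although we have not needed this fact, every weak solution $(\rho^\nu,u^\nu)$ in the sense of \cite{FPV} with $\rho_*\le\rho_0^\nu\le\rho^*$ satisfies Definition \ref{def} and \eqref{R}.

Indeed, \eqref{E} is part of their definition, and \eqref{M} follows from their momentum equation by a cutoff in time and density. Since $\rho^\nu\in L^\infty(0,T;L^2)$ and $u^\nu\in L^2(0,T;V)$, the renormalization theorem of \cite{DL} applies. It says that, for each Lipschitz $\beta\in C^1(\mathbb R)$, the function $\beta(\rho^\nu)$ solves the continuity equation with datum $\beta(\rho_0^\nu)$, against test functions vanishing near $\partial\Omega$. To remove this restriction, multiply an arbitrary smooth test function by $\chi(d/\delta)$, where $d$ is the distance to $\partial\Omega$ and $\chi$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. Since $u^\nu\cdot\nabla d$ has zero trace, Hardy's inequality gives $u^\nu\cdot\nabla[\chi(d/\delta)]\to0$ in $L^2(Q)$ as $\delta\to0$.

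The choice $\beta(r)=r$ now gives \eqref{C}. Test functions independent of $x$ give $\io\beta(\rho^\nu(t))=\io\beta(\rho_0^\nu)$ for almost every $t$. Take first $\beta\ge0$ vanishing exactly on $[\operatorname{ess\,inf}\rho_0^\nu,\operatorname{ess\,sup}\rho_0^\nu]$, and then $\beta(r)=r^2$ on that interval. This yields \eqref{R} for almost every $t$, and for every $t$ by weak continuity.
\end{remark}

\end{document}
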